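\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Large-data relaxation limit for the E-NS equations]{Large-data relaxation limit for the Euler-Navier-Stokes equations: optimal rates and a critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler-Navier-Stokes (E-NS) system couples an isothermal gas of particles to a viscous incompressible fluid. Fei, Shou and Tang proved that, for small data in critical Besov spaces on $\R^d$ ($d\ge2$), it converges at the rate $\e$ to the Kramers-Smoluchowski-Navier-Stokes (KS-NS) system as the relaxation parameter $\e$ tends to zero. We extend this result to data of any size, on every time interval where the limiting Navier-Stokes flow has finite critical norm. In particular, the result is global in time when $d=2$. We also allow the initial particle velocity $w_0$ to be of order $\e^{-1}$, in which case a nonlinear initial layer changes the data of the limit system. With the corrected data, the error is $\mathcal O(\e^2(1+\|w_0\|))$ without additional regularity, and this rate is attained. For $w_0=V_0/\e$, global bounds uniform in $\e$ hold if and only if $\nabla V_0$ has no eigenvalue in $(-\infty,-1]$ and the limiting flow has finite critical norm on $\R_+$. Radial solutions strictly beyond this threshold blow up in finite time.
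\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the models}
Light particles suspended in a viscous fluid can be described by the Euler-Navier-Stokes (E-NS) system in $\R^d$, $d\ge2$:
\begin{equation}\label{ENS}
\left\{\begin{aligned}
&\partial_t\rho+\e^{-1}\dv(\rho w)=0,\\
&\partial_t(\rho w)+\e^{-1}\dv(\rho w\otimes w)+\e^{-1}\nabla\rho=-\e^{-2}\rho(w-\e u),\\
&\partial_tu+u\cdot\nabla u+\nabla P=\mu\Delta u+\e^{-1}\rho(w-\e u),\qquad \dv u=0,\\
&(\rho,w,u)|_{t=0}=(\rho_0,w_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ and $w$ are the density and velocity of the particles, $u$ is the fluid velocity, $\mu>0$ is the viscosity and $\e>0$ is the relaxation parameter. The state at infinity is $(1,0,0)$. The data and the solution may depend on $\e$, which we leave out of the notation.

As $\e\to0$, one expects the Kramers-Smoluchowski-Navier-Stokes (KS-NS) system
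\begin{equation}\label{KSNS}
\left\{\begin{aligned}
&\partial_t\rho^*+u^*\cdot\nabla\rho^*=\Delta\rho^*,\\
&\partial_tu^*+u^*\cdot\nabla u^*+\nabla P^*=\mu\Delta u^*,\qquad\dv u^*=0,
\end{aligned}\right.
\end{equation}
while $w/\e$ should approach the Darcy velocity $v^*:=u^*-\nabla\log\rho^*$.

\subsection{State of the art}
Two lines of work lead to our problem.

\smallskip\noindent\textbf{Euler equations with damping.}
For small ill-prepared data, global convergence rates in the relaxation limit were obtained by Crin-Barat and Danchin \cite{CBD} in critical spaces and by Crin-Barat, Peng and Shou \cite{CPS} in Sobolev spaces. Peng \cite{Peng} showed that strong damping yields global smooth solutions of the isothermal equations for large Sobolev data. This was extended to exterior potentials in \cite{CTZ}, and to the Euler-Poisson system by Choi and Jung \cite{CJ} and by Peng, Shou and Xu \cite{PSX}. In the scaling of \eqref{ENS}, the limits in \cite{CJ,PSX} concern velocities $w_0=\mathcal O(1)$ and are proved with the rate $\e$. For expansions of smooth solutions with initial layers in a related model, see \cite{HP}.

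\smallskip\noindent\textbf{Euler-Navier-Stokes equations.}
For $\e=1$, small global solutions in $\R^3$ were constructed in \cite{HTWZ}. The system \eqref{KSNS} was derived from a kinetic-fluid model by Goudon, Jabin and Vasseur \cite{GJV}. Quantitative versions of that derivation are given in \cite{CJ2} and, for large strong solutions in $\R^2$, in \cite{LW}.

The closest work, and our starting point, is that of Fei, Shou and Tang \cite{FST}. Their Theorem~1.1 justifies the limit from \eqref{ENS} to \eqref{KSNS} globally in time with the rate $\e$, assuming that $\rho_0-1$, $w_0$ and $u_0$ are all small in critical Besov norms. They suggest that the smallness of $\rho_0-1$ and $u_0$ might be removable, for instance when $d=2$. We ask more generally: \emph{for which data does the limit hold, and at what rate?}

\subsection{Contributions, difficulties and main ideas}
First, we remove the three smallness assumptions. Only a condition on very high frequencies remains. It holds automatically for fixed data when $\e$ is small, and it cannot be dropped.

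Secondly, we identify the initial data that should be imposed on \eqref{KSNS}. With this choice the rate for bounded $w_0$ improves from $\e$ to $\e^2$, at the same critical regularity.

Thirdly, we treat all sizes of $w_0$ up to $\e^{-1}$, and at this size we determine exactly when uniform bounds hold. The resulting spectral condition is the known threshold of the damped \emph{pressureless} equations (see Liu and Tadmor \cite{LT}). What is new is that it governs the full system globally in time.

There are two difficulties. For large data the nonlinear terms cannot be absorbed by the dissipation, and the error estimates lose derivatives, so they do not control the Lipschitz norm of $w/\e$. In addition, when $w_0\sim\e^{-1}$ the particles travel a distance of order one in a time of order $\e^2$. The initial layer is then nonlinear, and the energy functional of \cite{FST} is unbounded. We treat the layer as an impulse acting on \eqref{KSNS}, and we compensate for the loss of derivatives by propagating the smallness of high-frequency tails.

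\subsection{Main results}
Let $f_j=\dot\Delta_jf$ be the homogeneous dyadic blocks and let $\cP$ be the Leray projector. We write $B_k:=\dot B^{d/2+k}_{2,1}$ and, for $0<\ell\le\infty$,
\[
|f|_k:=\sum_{j\in\mathbb Z}2^{j(\frac d2+k)}\|f_j\|_{L^2},\qquad
[f]_{k,\ell}:=\sum_{j\in\mathbb Z}\min\{1,\ell2^j\}\,2^{j(\frac d2+k)}\|f_j\|_{L^2}.
\]
For fixed $f\in B_k$, dominated convergence gives $[f]_{k,\ell}\to0$ as $\ell\to0$. The norm of $B_k+B_{k'}$ is defined with the weight $2^{jd/2}\min\{2^{jk},2^{jk'}\}$. Time norms are taken over $(0,T)$ unless another interval is indicated, and we set
\[
\cE_k:=L^\infty(B_k)\cap L^1(B_{k+2}),\qquad \cS:=L^2(B_0)\cap L^1(B_1).
\]
We call $(\rho_0,w_0,u_0)$ \emph{admissible} if it has the regularity used in \cite{FST} and no vacuum:
\[
\log\rho_0\in B_{-1}\cap B_1,\qquad w_0\in B_0\cap B_1,\qquad \cP w_0,\,u_0\in B_{-1},\qquad\dv u_0=0 .
\]
The local theory is proved in Appendix \ref{app}.

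\begin{prop}\label{local}
For $\e>0$ and admissible data, \eqref{ENS} has a unique maximal solution on an interval $[0,T_\e)$ that is continuous with values in the above spaces and satisfies $u\in L^1_{\rm loc}([0,T_\e);B_1)$. If $T_\e<\infty$, then $\cX(T_\e)=\infty$, where
\[
\cX(t):=\e^{-1}\|w\|_{L^1(0,t;B_1)}+\|u\|_{\cS(0,t)} .
\]
\end{prop}

To describe the initial layer, put $V_0:=\e w_0$ and $X_s(x):=x+sV_0(x)$ for $0\le s\le1$. Consider the condition
\begin{equation}\label{H}
\text{for every $x\in\R^d$, the matrix $\nabla V_0(x)$ has no eigenvalue in $(-\infty,-1]$.}\tag{H}
\end{equation}
Since $\nabla V_0$ is continuous and vanishes at infinity, \eqref{H} is equivalent to $\inf_{s,x}\det\nabla X_s>0$. Each $X_s$ is then a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. Define $\varrho$ and $U$ by
\[
\varrho(s,X_s(x))=\frac{\rho_0(x)}{\det\nabla X_s(x)},\qquad U(s,X_s(x))=V_0(x).
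\]
With $s(t):=1-e^{-t/\e^2}$, set
\[
\bar\rho(t):=\varrho(s(t)),\qquad \bar v(t):=s'(t)U(s(t)),\qquad
m(t):=\int_t^\infty\bar\rho\bar v\,dt'=\int_{s(t)}^1\varrho U\,ds .
\]
From now on, $(\rho^*,u^*)$ denotes the solution of \eqref{KSNS} with the \emph{effective data}
\begin{equation}\label{eff}
\rho_0^*:=\varrho(1)=\rho_0-\dv m(0),\qquad u_0^*:=u_0+\cP m(0).
\end{equation}
The rate of convergence will be
\[
\kappa:=\e^2(1+|w_0|_0)=\e^2+\e|V_0|_0 .
\]

\begin{theorem}\label{thmA}
Let $d\ge2$ and $M\ge1$. There are $\eta,C>0$, depending only on $d,\mu,M$, with the following property. Let $\e>0$, $0<T\le\infty$, and let $(\rho_0,w_0,u_0)$ be admissible. Assume that $u^*$ exists on $[0,T)$ and that
\begin{gather}
\inf_{s,x}\det\nabla X_s\ge M^{-1},\qquad
|\log\rho_0|_0+|V_0|_0+|V_0|_1+|u_0|_{-1}+\|u^*\|_{\cE_{-1}}\le M,\label{big}\\
\sqrt\kappa+\e|\log\rho_0|_1+[\log\rho_0]_{0,\sqrt\kappa}+[V_0]_{1,\sqrt\kappa}+[u_0]_{-1,\sqrt\kappa}\le\eta.\label{tail}
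\end{gather}
Then $T_\e\ge T$, and
\begin{align}
\|\log\rho\|_{L^\infty(B_0)}+\e\|(\log\rho,w)\|_{L^\infty(B_1)}+\|u\|_{L^\infty(B_{-1})}+\cX(T)&\le C,\label{unif}\\
\|u-u^*\|_{\cS}+\|u-u^*+\cP m\|_{L^\infty(B_{-1})}&\le C\kappa,\label{erru}\\
\|\rho-\rho^*\|_{L^1(B_0)+L^\infty(B_0)}+\|\rho-\rho^*-\dv m\|_{L^\infty(B_{-2}+B_0)}&\le C\kappa,\label{errrho}\\
\|\e^{-1}w-\bar v-v^*\|_{L^1(B_{-1}+B_1)}&\le C\kappa.\label{errv}
\end{align}
\end{theorem}

The correctors $m$ and $\bar v$ decay like $e^{-t/\e^2}$. For bounded $w_0$ we also recover the error estimate of \cite{FST}, in the same norms, for large data.

\begin{theorem}\label{thmB}
Let $d\ge2$ and $M\ge1$. There are $\eta,C>0$, depending only on $d,\mu,M$, with the following property. Let $(\rho^\circ,u^\circ)$ solve \eqref{KSNS} on $[0,T)$, $T\le\infty$, with data $(\rho_0^\circ,u_0^\circ)$, and let $v^\circ:=u^\circ-\nabla\log\rho^\circ$. Let $(\rho_0,w_0,u_0)$ be admissible and assume
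\begin{gather}
\begin{aligned}
&|\log\rho_0^\circ|_{-1}+|(\log\rho^\circ_0,\log\rho_0)|_0+\|u^\circ\|_{\cE_{-1}}\\
&\qquad+|w_0|_0+|\cP w_0|_{-1}+\e^{-1}|(\rho_0-\rho_0^\circ,u_0-u_0^\circ)|_{-1}\le M,
\end{aligned}\label{big2}\\
\e+\e|(\log\rho_0,w_0)|_1+[u_0]_{-1,\e}\le\eta.\label{tail2}
\end{gather}
Then $T_\e\ge T$, the estimates \eqref{unif}--\eqref{errv} hold with $\e^2$ in place of $\kappa$, and
\begin{equation}\label{first}
\|(\rho-\rho^\circ,u-u^\circ)\|_{\cE_{-1}}+\|\partial_t(\rho-\rho^\circ,u-u^\circ)\|_{L^1(B_{-1})}+\|\e^{-1}w-v^\circ\|_{L^1(B_0+B_1)}\le C\e .
\end{equation}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{FST}, the left-hand sides of both \eqref{big2} and \eqref{tail2} are small. Here $M$ is arbitrary, and \eqref{tail2} holds for any fixed data once $\e$ is small. Consequently, for fixed data, $\liminf_{\e\to0}T_\e$ is at least the lifespan of the Navier-Stokes solution issued from $u_0$. When $d=2$, \emph{every} admissible datum gives a global solution for small $\e$, by Lemma \ref{limit}. We do not track the dependence of $C$ on $M$, and we do not study the time-decay estimates of \cite{FST}.
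\end{remark}

\begin{remark}
Both rates are optimal. Proposition \ref{opt} shows that $\kappa$ is attained in \eqref{erru} throughout the range $1\lesssim|w_0|_0\le c\e^{-1}$, and that $\e$ is attained in \eqref{first} whatever the choice of $(\rho_0^\circ,u_0^\circ)$.
\end{remark}

The last theorem concerns the necessity of the hypotheses. For $w_0=V_0/\e$ with $(\rho_0,V_0,u_0)$ fixed, the data \eqref{eff} do not depend on $\e$.

\begin{theorem}\label{thmC}
Fix an admissible triple $(\rho_0,V_0,u_0)$ and let $w_0=V_0/\e$.

{\rm(i)} The following statements are equivalent.
\begin{itemize}
\item[(a)] For all small $\e$ we have $T_\e=\infty$, and $\cX(\infty)$ is bounded independently of $\e$.
\item[(b)] The same holds along some sequence $\e\to0$.
\item[(c)] Condition \eqref{H} holds, and $u^*$ is global and belongs to $\cE_{-1}(0,\infty)$.
\end{itemize}
In this case \eqref{unif}--\eqref{errv} hold on $\R_+$ for small $\e$, with $\kappa=\mathcal O(\e)$. When $d=2$, {\rm(c)} reduces to \eqref{H}.

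{\rm(ii)} Suppose that $u_0=0$, that $\rho_0$ is radial and that $V_0=\phi(r)x/r$ with $r=|x|$. If $\inf\phi'>-1$, then $T_\e=\infty$ for all small $\e$. If $\inf\phi'<-1$, then $T_\e<\infty$ for all small $\e$. More precisely, $T_\e<\infty$ for every $\e>0$ such that
\begin{equation}\label{blow}
\phi'(r_0)+\e\Big(\partial_r\log\rho_0(r_0)+\frac{d-1}{r_0}\Big)<-1\quad\text{for some }r_0>0 .
\end{equation}
\end{theorem}

\begin{remark}
Smallness cannot be replaced by boundedness in \eqref{tail} or \eqref{tail2}. Take $w_0=u_0=0$ and $\log\rho_0=N(|x|/\e)$, where $N\in C_c^\infty(0,\infty)$ and $N'(1)<-d$. By scaling, all the quantities in \eqref{big}, \eqref{tail}, \eqref{big2} and \eqref{tail2} are bounded uniformly for $\e\le1$, with $(\rho^\circ,u^\circ)=(1,0)$. However, \eqref{blow} holds at $r_0=\e$, so the solution blows up for every $\e$.
\end{remark}

\begin{remark}
The size $\e^{-1}$ ends the range allowed by \eqref{H}: if $0\ne q\in B_0\cap B_1$, then $V_0=\lambda q$ violates \eqref{H} for large $\lambda$. Otherwise $q+x/\lambda$ would be an open map for all $\lambda>0$, so its modulus would attain its maximum over any ball on the boundary. Letting $\lambda$ and then the radius tend to infinity would give $q=0$.

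For non-radial data violating \eqref{H}, we prove only that the uniform bounds fail. We do not know whether these solutions must blow up.
\end{remark}

\subsection{Strategies}
\subsubsection{Reformulation}
Set $n:=\log\rho$, $v:=w/\e$, $V:=\e w=\e^2v$ and $D_t:=\partial_t+v\cdot\nabla$. The Euler part of \eqref{ENS} becomes
\begin{equation}\label{nV}
D_tn+\e^{-2}\dv V=0,\qquad D_tV+\e^{-2}V+\nabla n=u .
\end{equation}
Introduce the defect in Darcy's law and its flux,
\[
z:=v-u+\nabla n,\qquad J:=\rho z .
\]
The quantity $\e z$ is the sum of the two damped modes of \cite{FST}. As observed there, $\cP\nabla\rho=0$ leads to
\begin{equation}\label{J}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho=-\dv J,\qquad
\partial_tu+\cP\dv(u\otimes u)-\mu\Delta u=\cP J .
\end{equation}

\subsubsection{Key ingredients}
We assume $\cX\le A$ with $A$ large. Our main identity is
\[
J=\bar\rho\bar v-\partial_t(\rho W)+G,\qquad W:=V-\e^2\bar v,
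\]
where $W$ and $G$ are $\mathcal O(\kappa)$ in exactly the norms required by parabolic maximal regularity. Thus $J$ acts on \eqref{J} like the impulse $m(0)\delta_{t=0}$. This explains \eqref{eff} and yields the error estimates.

These estimates control $v$ at frequencies much smaller than $\kappa^{-1/2}$. The remaining frequencies are shown to stay small by a weighted energy estimate, in the spirit of Bona and Smith \cite{BS} and of Tao's frequency envelopes \cite{Tao}. Our Lyapunov functional is modelled on Danchin's \cite{Dan}, and a corrected density similar to our $n-\dv V$ is used in \cite{CJ}. The blow-up proof follows Lax's method \cite{Lax}, combined with a lower bound on the density in the spirit of \cite{CPZ}.

\subsection{Outline of the paper}
Section \ref{prelim} collects linear estimates and the properties of the layer and of the limit system. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. We write $\|\cdot\|$ and $(\cdot,\cdot)_{L^2}$ for the norm and inner product of $L^2(\R^d)$.

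\section{Preliminaries}\label{prelim}

\subsection{Functional spaces and linear estimates}
We use the following standard facts, valid for $d\ge2$ (see \cite[Chapter 2]{BCD}). One has $\|f\|_{L^\infty}\lesssim|f|_0$ and $|f|_{k+1}^2\le|f|_k|f|_{k+2}$, so that $\cE_k\subset L^2(B_{k+1})$ and $\cE_{-1}\subset\cS$. Moreover,
\begin{equation}\label{prod}
|fg|_k\lesssim|f|_0|g|_k\quad(k=-1,0),\qquad |fg|_1\lesssim|f|_0|g|_1+|f|_1|g|_0 .
\end{equation}
If $F$ is smooth and $F(0)=0$, then $|F(f)|_k\le C(F,|f|_0)|f|_k$ for $k=-1,0,1$. It follows that
\begin{equation}\label{mult}
\text{if $n\in L^\infty(B_0)\cap L^2(B_1)$, multiplication by $e^{\pm n}$ is bounded on $B_{-1}$, $B_0$ and $\cS$.}
\end{equation}
By \cite[Lemma 2.100]{BCD} in its homogeneous form,
\begin{align}
\sum_j2^{j(\frac d2+k)}\|[b\cdot\nabla,\dot\Delta_j]f\|&\lesssim|b|_1|f|_k&&(k=-1,0,1),\label{comm}\\
\sum_j2^{j(\frac d2+k)}\|[b\cdot\nabla,\dot\Delta_j]b\|&\lesssim\|\nabla b\|_{L^\infty}|b|_k&&(k=0,1).\label{tame}
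\end{align}
In particular, if $\partial_tf+b\cdot\nabla f+\lambda f+Qf=F$ with a constant $\lambda\ge0$ and a matrix field $Q$, then for $k=-1,0$,
\begin{equation}\label{transp}
|f(t)|_k\le e^{C\int_0^t(|b|_1+|Q|_0)}\Big(e^{-\lambda t}|f(0)|_k+\int_0^te^{-\lambda(t-t')}|F(t')|_k\,dt'\Big).
\end{equation}
Finally, write $f=f^\flat+f^\sharp$ with $f^\flat=\sum_{\ell2^j\le1}f_j$. Then
\begin{equation}\label{split}
\ell|f^\flat|_{k+1}+|f^\sharp|_k\lesssim[f]_{k,\ell}\le\min\{|f|_k,\ \ell|f|_{k+1}\}.
\end{equation}
Estimating $f^\flat g^\flat$ in $B_1$ and the rest of $fg$ in $B_0$, we obtain
\begin{equation}\label{wprod}
[fg]_{0,\ell}\lesssim|f|_0[g]_{0,\ell}+[f]_{0,\ell}|g|_0 .
\end{equation}

\begin{lemma}\label{heat}
Let $\nu>0$ and $k\in\{-2,-1,0\}$. Let $\mathcal L(t)$ be linear, with $|\mathcal L(t)f|_k\le g(t)|f|_{k+1}$ and $g\in L^2(0,T)$. Then the problem $\partial_tf-\nu\Delta f=\mathcal Lf+F$, $f(0)=f_0$, has a unique solution in $\cE_k$, and
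\[
\|f\|_{\cE_k}+\|\partial_tf\|_{L^1(B_k)}\le C(d,\nu,\|g\|_{L^2})\big(|f_0|_k+\|F\|_{L^1(B_k)}\big).
\]
If the assumption on $\mathcal L$ holds for both $k$ and $k'$, uniqueness holds in $L^2(B_{k+1}+B_{k'+1})$.
\end{lemma}

\begin{proof}
For $\mathcal L=0$, use $\|e^{\nu t\Delta}f_j\|\le e^{-c\nu4^jt}\|f_j\|$ and sum over $j$. In general, split $(0,T)$ into finitely many intervals on which $\|g\|_{L^2}$ is small. On each of them the Duhamel map is a contraction in $L^2(B_{k+1})$, and likewise in the sum space.
\end{proof}

If $\dv u=0$, the operator $\mathcal Lf=-u\cdot\nabla f=-\dv(uf)$ satisfies the assumption for all three values of $k$ with $g=C|u|_0$, by \eqref{prod}. The next lemma compares a short pulse with an initial datum.

\begin{lemma}\label{impulse}
Let $F\in L^1(\R_+;B_0)$, and let $y$ solve $\partial_ty-\nu\Delta y=F$ with $y(0)=-\int_0^\infty F\,dt$. Then
\[
\|y\|_{\cS(0,\infty)}+\sup_{t\ge0}\Big|y(t)+\int_t^\infty F\,dt'\Big|_{-1}\le C(d,\nu)\int_0^\infty\sqrt t\,|F(t)|_0\,dt .
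\]
\end{lemma}

\begin{proof}
We have $\hat y(t)=\int_0^\infty K\hat F(t')\,dt'$, where $K=\mathbf 1_{t>t'}e^{-a(t-t')}-e^{-at}$ and $a=\nu|\xi|^2$. For $|\xi|\sim2^j$,
\[
|K|\lesssim K_j:=\mathbf 1_{t\le t'}e^{-c4^jt}+\mathbf 1_{t>t'}\min\{1,4^jt'\}e^{-c4^j(t-t')}.
\]
Now $\|K_j\|_{L^1_t}\lesssim\min\{t',4^{-j}\}\le2^{-j}\sqrt{t'}$. Since $K_j\le1$, also $\|K_j\|_{L^2_t}\lesssim\sqrt{t'}$. Finally, $|K+\mathbf 1_{t\le t'}|\le1-e^{-at'}\lesssim2^j\sqrt{t'}$. By Plancherel's theorem and Minkowski's inequality, these three bounds give the estimates in $L^1(B_1)$, $L^2(B_0)$ and $L^\infty(B_{-1})$, respectively.
\end{proof}

\subsection{The initial layer and the limit system}

\begin{lemma}\label{layer}
Let the data be admissible, with $\det\nabla X_s\ge M^{-1}$ and $|\log\rho_0|_0+|V_0|_0+|V_0|_1\le M$. Then, with $C=C(d,M)$ and $k=0,1$,
\begin{gather}
|\bar v(t)|_k\le C\e^{-2}e^{-t/\e^2}|V_0|_k,\qquad \sup_{0\le s\le1}|\log\varrho(s)|_0\le C,\label{lay1}\\
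|m(t)-e^{-t/\e^2}\rho_0V_0|_{-1}\le C|V_0|_0^2.\label{lay2}
\end{gather}
Moreover, $\log\rho_0^*\in B_{-1}\cap B_0$ and $u_0^*\in B_{-1}$. With $\bar V:=\e^2\bar v$,
\begin{equation}\label{layeq}
\partial_t\bar\rho+\dv(\bar\rho\bar v)=0,\qquad\partial_t\bar V+\bar v\cdot\nabla\bar V+\e^{-2}\bar V=0 .
\end{equation}
\end{lemma}

\begin{proof}
By construction, $\partial_s\varrho+\dv(\varrho U)=0$ and $\partial_sU+U\cdot\nabla U=0$. This gives \eqref{layeq} and the identity $\varrho(1)=\rho_0-\dv m(0)$.

The Burgers equation has a local solution in $B_0\cap B_1$ (by the iteration of Appendix \ref{app}), which equals $U$ by the method of characteristics. The matrix $\nabla U(s,X_s)=\nabla V_0(\nabla X_s)^{-1}$ is bounded by $C$. Hence \eqref{tame} and Gr\"onwall's lemma give $|U(s)|_k\le C|V_0|_k$, and this regularity persists up to $s=1$. Applying \eqref{transp} to $(\partial_s+U\cdot\nabla)\log\varrho=-\dv U$ gives the claims on $\varrho$.

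Next, $\partial_s(\varrho U)=-\dv(\varrho U\otimes U)$ implies $|\varrho U(s)-\rho_0V_0|_{-1}\le C|V_0|_0^2$. Integrating over $(s(t),1)$ proves \eqref{lay2}. Since $\cP(\rho_0V_0)=\cP V_0+\cP((\rho_0-1)V_0)\in B_{-1}$, we get $u_0^*\in B_{-1}$.
\end{proof}

\begin{lemma}\label{limit}
Let $u_0^\circ\in B_{-1}$ be divergence free and let $\log\rho_0^\circ\in B_{-1}\cap B_0$. Then \eqref{KSNS} has a unique maximal solution $(\rho^\circ,u^\circ)$ on some $[0,T^\circ)$, with $u^\circ\in\cE_{-1}$ and $\rho^\circ-1\in\cE_{-1}\cap\cE_0$ locally in time. Moreover:
\begin{itemize}
\item[(i)] If $\|u^\circ\|_{\cS(0,T^\circ)}<\infty$, then $T^\circ=\infty$ and $u^\circ\in\cE_{-1}(0,\infty)$. This always happens when $d=2$.
\item[(ii)] If $\|u^\circ\|_{\cE_{-1}(0,T)}\le M$, any divergence-free datum with $|u_0'-u_0^\circ|_{-1}\le c(M)$ generates a Navier-Stokes solution $u'$ on $[0,T)$, and $\|u'-u^\circ\|_{\cE_{-1}}\le C(M)|u_0'-u_0^\circ|_{-1}$.
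\item[(iii)] If $\|u^\circ\|_{\cE_{-1}(0,T)}+|\log\rho_0^\circ|_0\le M$, then $\|\rho^\circ-1\|_{\cE_k}\le C(M)|\rho_0^\circ-1|_k$ for $k=-1,0$, and $v^\circ=u^\circ-\nabla\log\rho^\circ$ satisfies
\[
\|(\nabla\log\rho^\circ,v^\circ)\|_{\cS}+|v^\circ(0)|_{-1}+\|\partial_tv^\circ\|_{L^1(B_{-1})}\le C(M).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The local theory for $u^\circ$ and the criterion in (i) are classical, and the argument is contained in Appendix \ref{app}. For $d=2$, every divergence-free datum in $\dot B^0_{2,1}$ generates a solution in $L^\infty(\R_+;\dot B^0_{2,1})\cap L^1(\R_+;\dot B^2_{2,1})$; see \cite{DM}. Part (ii) follows from Lemma \ref{heat}, applied to the linearization at $u^\circ$, and the contraction principle.

Lemma \ref{heat} also gives $\rho^\circ$ and its bounds, including $\partial_t\rho^\circ\in L^1(B_0)$. By the maximum principle, $\rho^\circ$ stays between $\inf\rho_0^\circ$ and $\sup\rho_0^\circ$. Hence $\log\rho^\circ$ is bounded in $L^\infty(B_0)\cap L^2(B_1)$. Part (iii) follows from \eqref{mult}, applied to $\nabla\rho^\circ/\rho^\circ$ and $\partial_t\rho^\circ/\rho^\circ$, and from the equation of $u^\circ$.
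\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

We work under the \emph{a priori} assumption
\begin{equation}\label{apriori}
T<T_\e,\qquad\cX(T)=\|v\|_{L^1(B_1)}+\|u\|_{\cS}\le A,
\end{equation}
where $A$ is not small. In this section, constants may depend on $d,\mu,M,A$, but not on $\e$, $\ell$ or $T$.

\begin{prop}\label{cond}
Assume \eqref{big}, \eqref{apriori} and $\e|\log\rho_0|_1\le M$. There is $\e_0=\e_0(d,\mu,M,A)\in(0,1]$ such that \eqref{unif}--\eqref{errv} hold for $\e\le\e_0$.
\end{prop}

We prove this proposition in Steps 1--3 and remove the assumption \eqref{apriori} in Step 4.

\subsection{Step 1: Weighted estimates of \texorpdfstring{$(n,V)$}{(n,V)}}
Set $E_\ell:=[n]_{0,\ell}+\e[n]_{1,\ell}+[V]_{1,\ell}$. The following lemma does not use \eqref{H}.

\begin{lemma}\label{energy}
Under \eqref{apriori}, for $\e\le\ell\le\infty$,
\begin{equation}\label{env}
\sup_{t\le T}E_\ell(t)+\int_0^T[v]_{1,\ell}\,dt\le C\Big(E_\ell(0)+\int_0^T[u]_{1,\ell}\,dt\Big).
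\end{equation}
If $E_\infty(0)\le2M$, then also
\begin{equation}\label{nbound}
\sup_{t\le T}E_\infty(t)+\|n\|_{L^2(B_1)}+\e^{-1}\sum_{\e2^j>1}2^{j(\frac d2+1)}\|n_j\|_{L^1(L^2)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $R_j(f):=[v\cdot\nabla,\dot\Delta_j]f$, and let $R'_j(f)$ have the components $R_j(\partial_if)-\dot\Delta_j(\partial_iv\cdot\nabla f)$. With $\theta_j:=\dv V_j$, the equations \eqref{nV} and $\dv u=0$ give
\begin{equation}\label{loc}
\left\{\begin{aligned}
D_t(n_j-\theta_j)&=\Delta n_j+R_j(n)-\operatorname{tr}R_j'(V),\\
D_t\nabla V_j&=-\e^{-2}\nabla V_j-\nabla^2n_j+\nabla u_j+R_j'(V),\\
D_t\nabla n_j&=-\e^{-2}\nabla\theta_j+R_j'(n).
\end{aligned}\right.
\end{equation}
Define
\[
L_j^2:=\|n_j-\theta_j\|^2+\|\nabla V_j\|^2+2\e^2\|\nabla n_j\|^2,\qquad\text{so that}\quad L_j\sim(1+\e2^j)\|n_j\|+2^j\|V_j\| .
\]
Test the three equations with $n_j-\theta_j$, $\nabla V_j$ and $2\e^2\nabla n_j$. The cross term $(\Delta n_j,\theta_j)_{L^2}$ appears with the coefficients $-1$, $-1$ and $2$, and therefore cancels. We obtain
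\[
\frac12\frac d{dt}L_j^2+\|\nabla n_j\|^2+\e^{-2}\|\nabla V_j\|^2\lesssim S_jL_j,
\]
where
\[
S_j:=\|\nabla v\|_{L^\infty}L_j+\|\nabla u_j\|+\|R_j(n)\|+\e\|R_j'(n)\|+\|R_j'(V)\| .
\]
The dissipation is at least $c\gamma_jL_j^2$, with $\gamma_j:=\min\{4^j,\e^{-2}\}$. Hence
\begin{equation}\label{Lj}
L_j(t)+\int_0^t\big(\gamma_jL_j+\|\nabla v_j\|\big)\lesssim L_j(0)+\int_0^tS_j .
\end{equation}
The term $\|\nabla v_j\|=\e^{-2}\|\nabla V_j\|$ is included for the following reason. If $\e2^j>1$, it is at most $\gamma_jL_j$. If $\e2^j\le1$, the second equation of \eqref{loc} alone gives
\[
\int_0^t\|\nabla v_j\|\lesssim L_j(0)+\int_0^t\big(4^j\|n_j\|+S_j\big),
\]
and $4^j\|n_j\|\lesssim\gamma_jL_j$.

We now sum with the weights $\omega_j2^{jd/2}$, where $\omega_j:=\min\{1,\ell2^j\}$. By \eqref{split} and \eqref{comm} with $k=0,1$,
\[
\sum_j\omega_j2^{jd/2}\|R_j(f)\|\lesssim|v|_1[f]_{0,\ell}\lesssim|v|_1E_\ell\qquad\text{for }f=n,\ \e\nabla n,\ \nabla V .
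\]
Two products remain. Since $V=\e^2v$, \eqref{wprod} gives $[\partial_iv\cdot\nabla V]_{0,\ell}\lesssim|v|_1[V]_{1,\ell}$. Since $\ell\ge\e$, we have $\e2^j\le\omega_j(1+\e2^j)$, and thus
\[
\e[\partial_iv\cdot\nabla n]_{0,\ell}\lesssim|v|_1\,\e|n|_1\le|v|_1E_\ell .
\]
Therefore $\sum_j\omega_j2^{jd/2}S_j\lesssim|v|_1E_\ell+[u]_{1,\ell}$, and \eqref{env} follows from \eqref{Lj} and Gr\"onwall's lemma.

For $\ell=\infty$, the same argument bounds $\int_0^T\sum_j2^{jd/2}\gamma_jL_j$, which controls the last term in \eqref{nbound}. Finally, $2^j\|n_j\|\lesssim\gamma_j^{1/2}L_j$ and the Cauchy-Schwarz inequality give $|n|_1^2\lesssim E_\infty\sum_j2^{jd/2}\gamma_jL_j$.
\end{proof}

By \eqref{nbound}, the property \eqref{mult} holds uniformly for $\rho^{\pm1}$. We use it below without further mention.

\subsection{Step 2: Structure of the flux \texorpdfstring{$J$}{J}}

\begin{lemma}\label{flux}
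Under the assumptions of Proposition \ref{cond}, let $W:=V-\bar V$. Then $W(0)=0$ and $J=\bar\rho\bar v-\partial_t(\rho W)+G$, where
\begin{equation}\label{WG}
\|W\|_{\cS}\le C\e^2,\qquad\|W\|_{L^\infty(B_{-1})}\le C\e^2\big(1+\|u\|_{L^\infty(B_{-1})}\big),\qquad\|G\|_{L^1(B_{-1})}\le C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{layeq} from \eqref{nV} and use $(v-\bar v)\cdot\nabla\bar V=W\cdot\nabla\bar v$. This gives
\begin{equation}\label{Weq}
D_tW+\e^{-2}W+W\cdot\nabla\bar v=u-\nabla n .
\end{equation}
Both $v$ and $\bar v$ are bounded in $L^1(B_1)$. So $\|W\|_{L^1(B_1)}\le C\e^2$ and, by \eqref{transp},
\[
|W(t)|_k\le C\int_0^te^{-(t-t')/\e^2}|u-\nabla n|_k\,dt',\qquad k=-1,0 .
\]
The case $k=-1$ proves the second bound in \eqref{WG}. Since $u-\nabla n$ is bounded in $L^2(B_0)$, the case $k=0$ and Young's inequality give $\|W\|_{L^2(B_0)}\le C\e^2$ and $\|W\|_{L^\infty(B_0)}\le C\e$. As $v=\bar v+\e^{-2}W$, we deduce from \eqref{lay1} that
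\begin{equation}\label{vW}
\int_0^T(|v|_0+|\bar v|_0)|W|_0\,dt\le2\|\bar v\|_{L^1(B_0)}\|W\|_{L^\infty(B_0)}+\e^{-2}\|W\|_{L^2(B_0)}^2\le C\kappa .
\end{equation}

The difference $\sigma:=\rho-\bar\rho$ solves $\partial_t\sigma+\dv(\sigma\bar v)=-\e^{-2}\dv(\rho W)$ with $\sigma(0)=0$. By \eqref{transp}, $|\sigma(t)|_{-1}\le C\e^{-2}\int_0^t|W|_0\le C\sqrt t$. Moreover, \eqref{lay1} gives
\begin{equation}\label{moment}
\int_0^\infty\sqrt t\,|\bar v(t)|_0\,dt\le C\e|V_0|_0\le C\kappa .
\end{equation}

By \eqref{Weq}, $z=\bar v-D_tW-W\cdot\nabla\bar v$. The mass equation gives $\rho D_tW=\partial_t(\rho W)+\dv(\rho v\otimes W)$. Hence $J=\rho z$ has the stated form, with
\[
G=\sigma\bar v-\dv(\rho v\otimes W)-\rho W\cdot\nabla\bar v .
\]
By \eqref{prod}, $|G|_{-1}\le C\sqrt t\,|\bar v|_0+C(|v|_0+|\bar v|_0)|W|_0$. We conclude with \eqref{vW} and \eqref{moment}.
\end{proof}

\subsection{Step 3: Error estimates}

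\begin{proof}[Proof of Proposition \ref{cond}]
For $\nu\in\{1,\mu\}$, let $y_\nu$ solve
\[
\partial_ty_\nu-\nu\Delta y_\nu=J,\qquad y_\nu(0)=-m(0).
\]
By Lemma \ref{flux}, $y_\nu=y'+y''-\rho W$. Here $y'$ is the function of Lemma \ref{impulse} with $F=\bar\rho\bar v$, and
\[
\partial_ty''-\nu\Delta y''=G-\nu\Delta(\rho W),\qquad y''(0)=0 .
\]
Since $\|\rho W\|_{\cS}\le C\e^2$, this source is $\mathcal O(\kappa)$ in $L^1(B_{-1})$, and so $\|y''\|_{\cE_{-1}}\le C\kappa$. Lemma \ref{impulse}, \eqref{lay1} and \eqref{moment} now yield
\begin{equation}\label{y}
\|y_\nu\|_{\cS}+\|y_\nu+m+\rho W\|_{L^\infty(B_{-1})}\le C\kappa .
\end{equation}

\textbf{Part I: the fluid velocity.} Write $\delta u:=u-u^*=\cP y_\mu+\psi$. By \eqref{eff} and \eqref{J}, $\psi(0)=0$ and
\[
\partial_t\psi-\mu\Delta\psi=\mathcal L\psi+\mathcal L\cP y_\mu,\qquad\mathcal Lf:=-\cP\dv(u\otimes f+f\otimes u^*).
\]
We have $|\mathcal Lf|_{-1}\lesssim|(u,u^*)|_0|f|_0$. Lemma \ref{heat} and \eqref{y} give $\|\psi\|_{\cE_{-1}}\le C\kappa$. Together with \eqref{WG}, this shows
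\begin{equation}\label{preu}
\|\delta u\|_{\cS}\le C\kappa,\qquad\|\delta u+\cP m\|_{L^\infty(B_{-1})}\le C\kappa+C\e^2\|u\|_{L^\infty(B_{-1})}.
\end{equation}
Now $|\cP m(0)|_{-1}=|u_0^*-u_0|_{-1}\le M$. By \eqref{lay2}, first $\cP(\rho_0V_0)$ and then $\cP m(t)$ are bounded in $B_{-1}$. Since $\kappa\le1+M$, \eqref{preu} implies
\[
\|u\|_{L^\infty(B_{-1})}\le C+C\e^2\|u\|_{L^\infty(B_{-1})}.
\]
This norm is finite because $T<T_\e$, so it is bounded by $C$ when $\e\le\e_0$. This proves \eqref{erru} and, with \eqref{nbound}, also \eqref{unif}. In addition, \eqref{WG} and \eqref{y} now give $\|y_1+m\|_{L^\infty(B_{-1})}\le C\kappa$.

\textbf{Part II: the density.} Write $\delta\rho:=\rho-\rho^*=-\dv y_1+\chi$. By \eqref{eff} and \eqref{J}, $\chi(0)=0$ and
\[
\partial_t\chi+u\cdot\nabla\chi-\Delta\chi=\dv(u\dv y_1)-\delta u\cdot\nabla\rho^* .
\]
By \eqref{prod} and Lemmas \ref{layer} and \ref{limit},
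\begin{align*}
\|\dv(u\dv y_1)\|_{L^1(B_{-2})}&\lesssim\|u\|_{L^2(B_0)}\|y_1\|_{L^2(B_0)}\le C\kappa,\\
\|\delta u\cdot\nabla\rho^*\|_{L^1(B_0)}&\lesssim\|\delta u\|_{L^2(B_0)}\|\rho^*-1\|_{L^2(B_1)}\le C\kappa .
\end{align*}
Lemma \ref{heat} with $k=-2$ and $k'=0$ gives $\chi=\chi'+\chi''$, where $\|\chi'\|_{\cE_{-2}}+\|\chi''\|_{\cE_0}\le C\kappa$. With $p:=\chi'-\dv y_1$, we obtain
\begin{equation}\label{p}
\delta\rho=p+\chi'',\qquad\|p\|_{L^2(B_{-1})\cap L^1(B_0)}+\|\chi''\|_{\cE_0}\le C\kappa .
\end{equation}
Since also $\delta\rho-\dv m=\chi-\dv(y_1+m)$, the estimate \eqref{errrho} follows.

\textbf{Part III: the particle velocity.} With $n^*:=\log\rho^*$, one has
\begin{equation}\label{logid}
\nabla(n-n^*)=\rho^{-1}\big(\nabla\delta\rho-\delta\rho\,\nabla n^*\big).
\end{equation}
Insert \eqref{p} and recall that $\nabla n^*$ is bounded in $\cS$. By \eqref{prod}, the contribution of $p$ is $\mathcal O(\kappa)$ in $L^1(B_{-1})$, and that of $\chi''$ is $\mathcal O(\kappa)$ in $\cS$. Hence $\nabla(n-n^*)$ is $\mathcal O(\kappa)$ in $L^1(B_{-1}+B_1)$.

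By \eqref{Weq}, the function $\zeta:=v-\bar v-v^*=\e^{-2}W-v^*$ satisfies $\zeta(0)=-v^*(0)$ and
\[
\e^2\partial_t\zeta+\zeta=\delta u-\nabla(n-n^*)-v\cdot\nabla W-W\cdot\nabla\bar v-\e^2\partial_tv^* .
\]
The right-hand side is $\mathcal O(\kappa)$ in $L^1(B_{-1}+B_1)$, by the previous bounds, \eqref{vW} and Lemma \ref{limit}(iii). Integrating this ordinary differential equation, we get
\[
\|\zeta\|_{L^1(B_{-1}+B_1)}\le\e^2|v^*(0)|_{-1}+C\kappa\le C\kappa,
\]
which is \eqref{errv}.
\end{proof}

\subsection{Step 4: Closing the estimates}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmas \ref{layer} and \ref{limit}, there is $A_0=A_0(d,\mu,M)$ such that
\[
\|\bar v\|_{L^1(B_1)}+\|v^*\|_{L^1(B_1)}+\|u^*\|_{\cS}\le A_0 .
\]
Fix $A:=A_0+2$ and let $\eta\le\e_0(d,\mu,M,A)$. Suppose that $T'<\min\{T,T_\e\}$ and $\cX(T')\le A$. Since $\e\le\sqrt\kappa\le\eta$, Proposition \ref{cond} applies on $(0,T')$. All norms below are taken on this interval. Choose
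\[
\ell:=\sqrt{\kappa/\eta},\qquad\text{so that}\quad\e\le\ell\le\sqrt\eta\le1 .
\]

\emph{High frequencies.} We have $[f]_{k,\ell}\le\eta^{-1/2}[f]_{k,\sqrt\kappa}$ and $[\cP m(0)]_{-1,\ell}\le\ell|m(0)|_0$. Thus \eqref{tail} yields
\[
E_\ell(0)+[u_0^*]_{-1,\ell}\le C\sqrt\eta .
\]
The function $u^*$ solves the linear equation $\partial_tf-\mu\Delta f=-\cP(u^*\cdot\nabla f)$. By Lemma \ref{heat}, it is the sum of the solution with datum $(u_0^*)^\sharp$, estimated in $\cE_{-1}$, and the solution with datum $(u_0^*)^\flat$, estimated in $\cE_0$. By \eqref{split}, $\int[u^*]_{1,\ell}\,dt\le C[u_0^*]_{-1,\ell}$. Hence $\int[u]_{1,\ell}\,dt\le C\sqrt\eta$ by \eqref{erru}, and \eqref{env} gives
\[
\sum_{\ell2^j>1}2^{j(\frac d2+1)}\|v_j\|_{L^1(L^2)}\le\int_0^{T'}[v]_{1,\ell}\,dt\le C\sqrt\eta .
\]

\emph{Low frequencies.} If $\ell2^j\le1$, then $2^j\le\ell^{-2}\min\{2^j,2^{-j}\}$. So \eqref{errv} gives
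\[
\sum_{\ell2^j\le1}2^{j(\frac d2+1)}\|v_j\|_{L^1(L^2)}\le\|\bar v\|_{L^1(B_1)}+\|v^*\|_{L^1(B_1)}+C\ell^{-2}\kappa,
\]
and $\ell^{-2}\kappa=\eta$.

Adding the bound $\|u\|_{\cS}\le\|u^*\|_{\cS}+C\kappa$, we obtain $\cX(T')\le A_0+C\sqrt\eta$. This is at most $A-1$ if $\eta=\eta(d,\mu,M)$ is small. Since $\cX$ is continuous and $\cX(0)=0$, it follows that $\cX\le A$ on $[0,\min\{T,T_\e\})$. Proposition \ref{local} then gives $T_\e\ge T$, and Proposition \ref{cond} gives \eqref{unif}--\eqref{errv} upon letting $T'\to T$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{Convergence for bounded initial velocities}
We first check the hypotheses of Theorem \ref{thmA}. We have $|V_0|_0\le M\e$ and $|V_0|_1\le\eta$, so $\det\nabla X_s\ge1/2$ for small $\eta$. By \eqref{big2} and \eqref{prod}, $|\cP(\rho_0w_0)|_{-1}\le C$. Hence \eqref{lay2} gives $|u_0^*-u_0^\circ|_{-1}\le C\e$. By Lemma \ref{limit}(ii), $u^*$ exists on $[0,T)$ and
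\begin{equation}\label{stab}
\|u^*-u^\circ\|_{\cE_{-1}}\le C\e .
\end{equation}
Thus \eqref{big} holds with a constant depending only on $d,\mu,M$. Since $\e^2\le\kappa\le(1+M)\e^2$, the left-hand side of \eqref{tail} is at most $C\eta$, by \eqref{split} and \eqref{tail2}. So Theorem \ref{thmA} applies when $\eta$ is small.

To prove \eqref{first}, we show that
\begin{equation}\label{zb}
\|\cP J\|_{L^1(B_{-1})}+\|z\|_{L^1(B_0)}\le C\e .
\end{equation}
We may work on compact subintervals of $[0,T)$, where all the norms below are finite. By \eqref{lay1}, $\|\bar v\|_{L^2(B_0)}\le C|w_0|_0$, so $v=\bar v+\e^{-2}W$ is bounded in $\cS$. Consequently,
\begin{gather*}
\|v\cdot\nabla v\|_{L^1(B_{-1})}+\|\partial_tn\|_{L^1(B_0)}\le C,\qquad|\rho(t)-\rho_0|_{-1}\le C\sqrt t,\\
\|\partial_tu\|_{L^1(B_{-1})}\le C+\|\cP J\|_{L^1(B_{-1})}.
\end{gather*}
Write $z=\e^{-1}e^{-t/\e^2}w_0+z'$. By \eqref{nV},
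\[
\partial_tz'+\e^{-2}z'=-v\cdot\nabla v-\partial_tu+\nabla\partial_tn,\qquad z'(0)=\nabla\log\rho_0-u_0 .
\]
Therefore $\|z'\|_{L^1(B_{-1})}\le C\e^2(1+\|\cP J\|_{L^1(B_{-1})})$. On the other hand,
\[
\cP J=\e^{-1}e^{-t/\e^2}\big(\cP(\rho_0w_0)+\cP((\rho-\rho_0)w_0)\big)+\cP(\rho z'),
\]
so that $\|\cP J\|_{L^1(B_{-1})}\le C\e+C\|z'\|_{L^1(B_{-1})}$. For small $\e$, these two inequalities give the first bound in \eqref{zb} and $\|z'\|_{L^1(B_{-1})}\le C\e^2$.

It follows that the blocks of $z$ with $\e2^j\le1$ contribute $\mathcal O(\e)$ to $\|z\|_{L^1(B_0)}$. For the other blocks we use $z=v-u+\nabla n$. The terms $v$ and $u$ contribute at most $\e\|(v,u)\|_{L^1(B_1)}$, and $\nabla n$ contributes $\mathcal O(\e)$ by \eqref{nbound}. This proves \eqref{zb}.

Now let $\delta\rho=\rho-\rho^\circ$ and $\delta u=u-u^\circ$. By \eqref{J},
\begin{align*}
\partial_t\delta u-\mu\Delta\delta u&=-\cP\dv(u\otimes\delta u+\delta u\otimes u^\circ)+\cP J,\\
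\partial_t\delta\rho-\Delta\delta\rho&=-u\cdot\nabla\delta\rho-\delta u\cdot\nabla\rho^\circ-\dv(\rho z).
\end{align*}
Apply Lemma \ref{heat} with $k=-1$ to these equations in turn. Using \eqref{zb}, Lemma \ref{limit}(iii) and $|\delta u\cdot\nabla\rho^\circ|_{-1}\lesssim|\delta u|_0|\rho^\circ-1|_0$, we bound the first two terms of \eqref{first}. Finally, as in \eqref{logid},
\[
v-v^\circ=\delta u+z-\rho^{-1}\big(\nabla\delta\rho-\delta\rho\,\nabla\log\rho^\circ\big).
\]
The first term is $\mathcal O(\e)$ in $L^1(B_1)$, and the others are $\mathcal O(\e)$ in $L^1(B_0)$. This completes the proof of Theorem \ref{thmB}.\qed

\subsection{Optimality of the rates}

\begin{prop}\label{opt}
Fix an admissible triple $(\rho_0,q,u_0)$ with $\cP(\rho_0q)\ne0$, such that the Navier-Stokes solution issued from $u_0$ belongs to $\cE_{-1}(0,T)$. Let $w_0=\lambda q$. There is $c>0$ such that, for $\e\le c$ and $1\le\lambda\le c/\e$, Theorem \ref{thmA} applies with a fixed $M$ and
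\[
\|u-u^*\|_{L^2(B_0)}\ge c\kappa .
\]
If $\lambda=1$, then $\|u-u^\circ\|_{L^\infty(B_{-1})}\ge c\e$ for small $\e$, for any family $(\rho^\circ,u^\circ)$ satisfying \eqref{big2} with a fixed constant.
\end{prop}

\begin{proof}
Since $V_0=\e\lambda q$ is small, \eqref{big} follows from \eqref{lay2} and Lemma \ref{limit}(ii). We have $\kappa\sim\e^2\lambda\le c\e$, so \eqref{tail} holds by dominated convergence if $c$ is small. By \eqref{erru} and \eqref{lay2},
\begin{equation}\label{exp}
(u-u^*)(t)=-\e\lambda\Big(e^{-t/\e^2}\cP(\rho_0q)+\mathcal O(\e\lambda)\Big)\quad\text{in }B_{-1},
\end{equation}
uniformly in $t$. Fix $j$ with $\dot\Delta_j\cP(\rho_0q)\ne0$. For small $c$, we get $\|(u-u^*)_j(t)\|\gtrsim\e\lambda$ on $[0,\e^2]$. Thus $\|u-u^*\|_{L^2(B_0)}\gtrsim\e^2\lambda$.

Let $\lambda=1$ and $g:=u^*-u^\circ$. The Navier-Stokes equations give $\|\partial_tg_j\|\le C_j(1+|(u^*,u^\circ)|_0)|g|_{-1}$. By \eqref{stab}, $\|g_j(\e^2)-g_j(0)\|\le C\e^2$. By \eqref{exp}, the increment of $(u-u^\circ)_j$ between $t=0$ and $t=\e^2$ is therefore $(1-e^{-1})\e\dot\Delta_j\cP(\rho_0q)+\mathcal O(\e^2)$. This proves the second claim.
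\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

\subsection{Characterization of the uniform bounds}
Assume (c). Then \eqref{big} holds with $T=\infty$ and some $M$ independent of $\e$. Since $\kappa=\mathcal O(\e)$, \eqref{tail} holds for small $\e$. Theorem \ref{thmA} gives (a) and the error estimates. Clearly (a) implies (b).

Assume (b), with $\cX(\infty)\le A$ along the sequence. By Lemma \ref{energy}, $u-\nabla n$ is uniformly bounded in $L^2(\R_+;L^\infty)$. Let $Y(t,x)$ be the flow of $v$. By \eqref{nV},
\[
\partial_tY=\e^{-2}V(t,Y),\qquad\Big(\frac d{dt}+\e^{-2}\Big)V(t,Y)=(u-\nabla n)(t,Y).
\]
Hence $V(t,Y)=e^{-t/\e^2}V_0+\mathcal O(\e)$, and for each fixed $\tau>0$,
\[
Y(\e^2\tau,x)=X_{1-e^{-\tau}}(x)+\mathcal O(\e\tau).
\]
Since $\int_0^\infty\|\nabla v\|_{L^\infty}dt\le CA$, we also have $|Y(t,x)-Y(t,x')|\ge e^{-CA}|x-x'|$. Letting $\e\to0$ gives
\[
|X_s(x)-X_s(x')|\ge e^{-CA}|x-x'|
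\]
for all $s<1$, and hence for $s=1$. So $I+s\nabla V_0$ is invertible for $0\le s\le1$, which is \eqref{H}.

The function $u^*$ is now defined on a maximal interval $[0,T^*)$. For each $T<T^*$, Proposition \ref{cond} applies along the sequence with some $M$ depending on $T$. Thus $u\to u^*$ in $\cS(0,T)$, and $\|u^*\|_{\cS(0,T)}\le A$. As $A$ does not depend on $T$, Lemma \ref{limit}(i) gives (c). The same lemma gives the statement for $d=2$.

\subsection{Radial solutions}
The system is invariant under $O(d)$, and a continuous, divergence-free, $O(d)$-equivariant vector field vanishes. By uniqueness, $u\equiv0$, $n$ is radial and $V=\Phi x/r$ with a radial function $\Phi$.

The eigenvalues of $\nabla V_0$ are $\phi'(r)$ and $\phi(r)/r$, and the latter is an average of $\phi'$. So $\inf\phi'>-1$ implies \eqref{H}. In this case $u_0^*=0$ by symmetry, and part (i) gives global existence for small $\e$. If $\inf\phi'<-1$, then \eqref{blow} holds for small $\e$. It remains to derive a contradiction from \eqref{blow} and $T_\e=\infty$.

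Use the time $\tau=t/\e^2$ and define
\[
h:=n+(d-1)\log r+\tau,\qquad D_0:=\partial_\tau+\Phi\partial_r,\qquad D_\pm:=D_0\pm\e\partial_r .
\]
The functions $\Phi$ and $h$ are $C^1$ for $r>0$, and \eqref{nV} reads
\[
D_0h=1-\Phi_r,\qquad D_0\Phi=-\Phi-\e^2h_r+\e^2\frac{d-1}r .
\]
For $Z_\pm:=r+\Phi\pm\e h$ and $\alpha_\pm:=\partial_rZ_\pm=1+\Phi_r\pm\e h_r$, we find
\[
D_\pm Z_\pm=\pm2\e+\e^2\frac{d-1}r,\qquad D_\pm h=\alpha_\pm-2\Phi_r .
\]
Integrate the first identity along the integral curves of $D_\pm$ and differentiate with respect to their starting point. This shows that $\alpha_\pm$ is differentiable along these curves, with $D_\pm\alpha_\pm=-\Phi_r\alpha_\pm-\e^2(d-1)r^{-2}$. Therefore $a_\pm:=e^{-h/2}\alpha_\pm$ satisfies
\begin{equation}\label{ric}
D_\pm a_\pm=-\frac12e^{h/2}a_\pm^2-\e^2\frac{d-1}{r^2}e^{-h/2}\le-\frac12e^{h/2}a_\pm^2 .
\end{equation}

Let $r=\Gamma(\tau)$ be the integral curve of $D_+$ issued from $r_0$. It never reaches the origin, because $\Phi$ is Lipschitz and $\Phi(\tau,0)=0$. Let $\Omega:=\{r\ge\Gamma(\tau)\}$. Since $D_+$ is the fastest of the three fields, the backward integral curves of $D_+$, $D_0$ and $D_-$ issued from $\Omega$ remain in $\Omega$ down to $\tau=0$.

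On $\{\tau=0,\ r\ge r_0\}$, the function $h$ is bounded below and $a_\pm\le K$ for some $K>0$. By \eqref{ric}, $a_\pm\le K$ throughout $\Omega$. It follows that
\[
D_0h=2-\tfrac12(\alpha_++\alpha_-)\ge2-Ke^{h/2}\quad\text{in }\Omega .
\]
Hence $h\ge\min\{\inf_{r\ge r_0}h(0,r),\,2\log(2/K)\}$ in $\Omega$. Along $\Gamma$, \eqref{ric} now gives $D_+a_+\le-ca_+^2$ with $c>0$. But \eqref{blow} says precisely that $a_+(0,r_0)<0$. So $a_+$ tends to $-\infty$ in finite time, which contradicts $T_\e=\infty$. This completes the proof of Theorem \ref{thmC}.\qed

\appendix
\section{Proof of Proposition \ref{local}}\label{app}

Here $\e$ is fixed, and constants may depend on it.

\smallskip\noindent\textbf{Step 1: Local existence and uniqueness.}
For $Z=(n,w)$, set
\[
\|Z\|_{\rm low}:=|Z|_0+|n|_{-1}+|\cP w|_{-1},\qquad\|Z\|_{\rm high}:=\|Z\|_{\rm low}+|Z|_1,
\]
and $\mathcal AZ:=(\e^{-1}\dv w,\ \e^{-1}\nabla n+\e^{-2}w)$. Given $(Z',u')$, define $(Z,u)$ by solving the linear system
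\begin{equation}\label{iter}
\left\{\begin{aligned}
&\partial_tZ+\e^{-1}w'\cdot\nabla Z+\mathcal AZ=(0,\e^{-1}u'),\\
&\partial_tu-\mu\Delta u=-\cP\dv(u'\otimes u')+\cP\big(e^{n'}(\e^{-1}w'-u')\big)
\end{aligned}\right.
\end{equation}
with the prescribed data. The first equation is symmetric hyperbolic. The operator $\mathcal A$ has constant coefficients and is nonnegative in $L^2$, so \eqref{comm} gives
\begin{equation}\label{hyp}
|Z(t)|_k\le Ce^{C\int_0^t|w'|_1}\Big(|Z(0)|_k+\int_0^t|u'|_k\Big),\qquad k=0,1 .
\end{equation}
The norms $|n|_{-1}$ and $|\cP w|_{-1}$ are estimated by integrating
\[
\partial_tn=-\e^{-1}(w'\cdot\nabla n+\dv w),\qquad(\partial_t+\e^{-2})\cP w=\e^{-1}\big(u'-\cP(w'\cdot\nabla w)\big).
\]
Moreover, $Z\mapsto\cP(e^nw)=\cP w+\cP((e^n-1)w)$ is Lipschitz from bounded sets for $\|\cdot\|_{\rm low}$ into $B_{-1}$.

Let $R:=C(1+\|Z(0)\|_{\rm high})$ with $C$ large. Choose $\delta$ small, and then $T\le1$ so small that $\|e^{\mu t\Delta}u_0\|_{\cS(0,T)}\le\delta$. Consider the set
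\[
\sup_{t\le T}\|Z(t)\|_{\rm high}\le R,\qquad\|u-e^{\mu t\Delta}u_0\|_{\cE_{-1}}\le\delta,\qquad\dv u=0 .
\]
On this set, the source in the second equation of \eqref{iter} is at most $C\delta^2+C'T$ in $L^1(B_{-1})$, where $C'=C'(R,|u_0|_{-1})$. By the estimates above and Lemma \ref{heat}, the set is mapped into itself if $T$ is small.

Equip the set with the distance $\sup_t\|\cdot\|_{\rm low}+\|\cdot\|_{\cE_{-1}}$. It is complete, by the Fatou property. The same estimates for differences, with $k=0$ in \eqref{hyp}, give the Lipschitz constant $C\delta+C'\sqrt T<1$. So there is a unique fixed point. The estimate \eqref{hyp} also holds with the supremum in time taken inside the dyadic sum, which gives continuity in time with values in $B_0\cap B_1$. The difference estimate gives uniqueness in the stated class. The existence time is uniform when $\|Z(0)\|_{\rm high}$ is bounded and $u_0$ lies in a compact subset of $B_{-1}$.

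\smallskip\noindent\textbf{Step 2: Continuation.}
Suppose that $T_\e<\infty$ and $\cX(T_\e)<\infty$. By \eqref{hyp}, $Z$ is bounded in $B_0\cap B_1$ on $[0,T_\e)$, and then $n$ is bounded in $B_{-1}$. The equations give
\[
|\cP w(t)|_{-1}+|u(t)|_{-1}\le C+C\|u\|_{L^2(0,T_\e;B_0)}^2+C\int_0^t\big(|\cP w|_{-1}+|u|_{-1}\big)\,dt' .
\]
By Gr\"onwall's lemma, these norms are bounded too. Hence $\partial_tu\in L^1(0,T_\e;B_{-1})$, and $u(t)$ converges in $B_{-1}$ as $t\to T_\e$. Step 1 then extends the solution beyond $T_\e$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.

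\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, Singularity formation for the compressible Euler equations, \emph{SIAM J. Math. Anal.} 49 (2017), 2591--2614.

\bibitem{CJ} Y.-P. Choi and J. Jung, Global large smooth solutions and overdamped limits for the damped isothermal Euler-Poisson system, arXiv:2606.04693.

\bibitem{CJ2} Y.-P. Choi and J. Jung, Quantitative light-particle limit for the Vlasov-Fokker-Planck-Navier-Stokes system, arXiv:2601.19110.

\bibitem{CTZ} Y.-P. Choi, H. Tang and W. Zou, Global dynamics of damped Euler systems with exterior potentials, arXiv:2509.23538.

\bibitem{CBD} T. Crin-Barat and R. Danchin, Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit, \emph{Math. Ann.} 386 (2023), 2159--2206.

\bibitem{CPS} T. Crin-Barat, Y.-J. Peng and L.-Y. Shou, Global convergence rates in the relaxation limits for the compressible Euler and Euler-Maxwell systems in Sobolev spaces, arXiv:2506.04103.

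\bibitem{Dan} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{DM} R. Danchin and P. B. Mucha, Compressible Navier-Stokes system: large solutions and incompressible limit, \emph{Adv. Math.} 320 (2017), 904--925.

\bibitem{FST} M. Fei, L.-Y. Shou and H. Tang, Relaxation limit and asymptotic stability for the Euler-Navier-Stokes equations, arXiv:2512.09650.

\bibitem{GJV} T. Goudon, P.-E. Jabin and A. Vasseur, Hydrodynamic limit for the Vlasov-Navier-Stokes equations. I. Light particles regime, \emph{Indiana Univ. Math. J.} 53 (2004), 1495--1515.

\bibitem{HP} M.-L. Hajjej and Y.-J. Peng, Initial layers and zero-relaxation limits of Euler-Maxwell equations, \emph{J. Differential Equations} 252 (2012), 1441--1465.

\bibitem{HTWZ} F. Huang, H. Tang, G. Wu and W. Zou, Global well-posedness and large-time behavior of classical solutions to the Euler-Navier-Stokes system in $\R^3$, arXiv:2401.02679.

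\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964), 611--613.

\bibitem{LW} J. Li and H. Wen, Global hydrodynamic limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system with large data, arXiv:2610.25696.

\bibitem{LT} H. Liu and E. Tadmor, Spectral dynamics of the velocity gradient field in restricted flows, \emph{Comm. Math. Phys.} 228 (2002), 435--466.

\bibitem{Peng} Y.-J. Peng, Global large smooth solutions for isothermal Euler equations with damping and small parameter, \emph{J. Funct. Anal.} 287 (2024).

\bibitem{PSX} Y.-J. Peng, L.-Y. Shou and J. Xu, Global relaxation limit for the one-fluid Euler-Poisson system with large smooth data, arXiv:2606.18015.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Internat. Math. Res. Notices} (2001), no. 6, 299--328.

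\end{thebibliography}

\end{document}
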